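# A short proof of the Lasry–Lions–Seeger reduction theorem in sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasry, Lions and Seeger reduce a class of deterministic master equations to a first-order system on a convex set of moments, and assert that monotonicity makes this system classically well posed. As printed, the assertion is false, because the solution can become infinite. We give a short proof that this is the only obstruction, so that their conclusion is proved in every case in which it is true. The proof uses only elementary ODE theory and the inverse function theorem. It needs no smoothness of the boundary, no separate boundary equation, no gradient estimate and no fixed-point theorem.

## 1. The theorem

Let $\mathcal P_K$ be the set of probability measures on $\mathbb R^d$ with finite $K$-th moment. Consider the master equation

$$
-\partial_tU+H(x,m,D_xU)+\int D_mU(t,x,m,y)\cdot D_\xi H\big(y,m,D_yU(t,y,m)\big)\,m(dy)=0,\qquad U(T)=G. \tag{1}
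$$

Fix $\phi\in C^1(\mathbb R^d,\mathbb R^n)$ with $|\phi(x)|=O(1+|x|^K)$. Put $z(m)=\int\phi\,dm$, and let $\mathcal C$ be the convex set $z(\mathcal P_K)$. We assume the following.

**(A1)** $\mathcal C$ is closed.

**(A2)** There are $\mathbb R^n$-valued maps $h$ and $g$ such that, for all $x$, $m$ and $p\in\mathbb R^n$,
$$H(x,m,D\phi(x)^\top p)=\phi(x)\cdot h(z(m),p),\qquad G(x,m)=\phi(x)\cdot g(z(m)).$$

**(A3)** With $b(z,p)=h_p(z,p)^\top z$, the map $(-h,b)$ is monotone on $\mathcal C\times\mathbb R^n$. The map $g$ is strictly monotone on $\mathcal C$.

These are the hypotheses of [LLS, Theorem 3.1], except that (A1) replaces the stronger condition $\partial\mathcal C\subset\phi(\mathbb R^d)$.

Smoothness of the data is left implicit in [LLS]. We take $H(x,m,\xi)$ to be differentiable in $\xi$, and $g,h,h_p$ to be $C^1$ on the whole space. A function on $[0,T]\times\mathcal C$, or on a subset of it, is $C^1$ if it is locally the restriction of a $C^1$ function. A classical solution of the next problem means a $C^1$ solution.

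The reduced problem is

$$
-\partial_tu+h(z,u)+D_zu\,b(z,u)=0\ \text{ in }[0,T)\times\mathcal C,\qquad u(T,\cdot)=g,\qquad u=f\ \text{ on }[0,T)\times\partial\mathcal C. \tag{2}
$$

The conclusion of [LLS, Theorem 3.1] is:

> **(W)** There is a unique $f\in C^1([0,T]\times\partial\mathcal C)$ for which (2) has a unique classical solution $u$. Moreover, $U(t,x,m)=\phi(x)\cdot u(t,z(m))$ is a classical solution of (1).

A *characteristic* is a solution, on some interval $[t,T]\subset[0,T]$, of

$$
\dot Z=-b(Z,P),\qquad \dot P=h(Z,P),\qquad Z(T)\in\mathcal C,\quad P(T)=g(Z(T)). \tag{3}
$$

**The printed hypotheses do not imply (W).** Take $d=n=1$, $\phi=x^2/2$, $H=\xi^2/2$ and $g(z)=z-1$. This belongs to the first family of examples in [LLS, §3.3]. Here $\mathcal C=[0,\infty)$, $h=p^2$ and $b=2zp$. All the hypotheses hold, since
$$-(p^2-p'^2)(z-z')+2(zp-z'p')(p-p')=(z+z')(p-p')^2\ge0.$$
At $z=0$, problem (2) reads $\partial_tu=u^2$, $u(T,0)=-1$. This forces $u(t,0)=-1/(1-(T-t))$, so there is no classical solution when $T>1$.

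One must therefore exclude blow-up:

> **(B)** For each $R$, the values $P(t)$ are bounded over all characteristics and all times $t\in[0,T]$ at which $|Z(t)|\le R$.

**Theorem 1.** *Under (A1)–(A3), conclusion (W) holds if and only if (B) holds.*

Condition (B) only bounds the values of the candidate solution where it is already defined. It does not assume a derivative bound, nor that characteristics exist up to time $0$, stay bounded, or cover $\mathcal C$. We check it on the examples of [LLS] in Section 4.

## 2. Previous work and what is new

We regard Theorem 3.1 as the main theorem of [LLS]. It is the reduction theorem for the infinite-dimensional master equation. Its finite-state analogue, Theorem 2.1 there, combines a direct algebraic computation with a quoted well-posedness result.

The only earlier argument for Theorem 3.1 that I know is the original one. It proceeds by characteristics in four stages:

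1. It asserts that $Z(T)\mapsto Z(t)$ is globally defined and strictly monotone.
2. It shows that $\partial\mathcal C$ is invariant, using Dirac masses and the normal to $\partial\mathcal C$.
3. It infers that $Z(T)\mapsto Z(t)$ is invertible.
4. It determines $f$ from a separate ODE on the boundary.

That argument is brief, but it is incomplete. Global existence in stage 1 fails in the example above. Monotonicity also fails. For $\phi(x)=x\in\mathbb R^2$, $g(z)=z$ and $H=\xi\cdot Jx$, with $J$ a quarter turn, the hypotheses hold and $Z(T-\pi)=-Z(T)$. In stage 3, neither surjectivity nor differentiability of the inverse is proved.

Rigorous results for related finite-dimensional systems use stronger monotonicity. Lions's method, presented in [BLL, §2.3], obtains a gradient bound from a maximum principle, for Lipschitz data with uniform monotonicity. Gangbo, Munoz, Wu and Zhang [GMWZ] treat master equations on graphs using Schaefer's fixed-point theorem and a strict differential monotonicity condition. Graber and Mészáros [GM] study a different reduction, with $H$ independent of $m$.

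The counterexample and the equivalence in Theorem 1 appear to be new. The proof shows that the set covered by characteristics is open and closed. Three observations keep it short.

* **The boundary needs no separate treatment.** One integral formula shows that $b$ is tangent to every supporting hyperplane of $\mathcal C$. Corners and empty interior are allowed, the hypothesis $\partial\mathcal C\subset\phi(\mathbb R^d)$ disappears, and $f$ is simply the trace of $u$.
* **Symmetry replaces gradient estimates.** The matrix $b_p$ is a Hessian. This alone prevents characteristics from focusing, even when the monotonicity is degenerate.
* **No global inversion theorem is needed.** The inequality that keeps characteristics apart also keeps them from escaping to infinity.

The basic inequality is the monotonicity argument of Lasry and Lions [LL]. For concave–convex Hamiltonians it goes back to Rockafellar [R], and its use on linearized systems is standard [CDLL]. The tangency argument adapts the one in [LLS], and the passage from tangency to invariance is the classical distance argument of Bony and Brezis. No result from these works is used below.

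## 3. Proof of Theorem 1

### Step 1. The flow neither leaves nor enters $\mathcal C$

Differentiate (A2) in $p$ and integrate against $m$. With $z=z(m)$, this gives

$$
b(z,p)=\int D\phi(x)\,D_\xi H\big(x,m,D\phi(x)^\top p\big)\,m(dx). \tag{4}
$$

The integrand equals $h_p(z,p)^\top\phi(x)$, so it is integrable.

Let $\nu$ be normal to $\mathcal C$ at $z$, meaning that $\nu\cdot w\le\nu\cdot z$ for all $w\in\mathcal C$. Then $\nu\cdot\phi\le\nu\cdot z=\int\nu\cdot\phi\,dm$. Hence $m$-almost every $x$ maximizes $\nu\cdot\phi$ and satisfies $D\phi(x)^\top\nu=0$. By (4), $\nu\cdot b(z,p)=0$.

In particular, $b$ maps $\mathcal C\times\mathbb R^n$ into the subspace $V$ parallel to the affine hull $E$ of $\mathcal C$. Projecting $b$ onto $V$ therefore changes nothing on $\mathcal C\times\mathbb R^n$, and makes the ODE in (3) a $C^1$ system on $E\times\mathbb R^n$.

Let $\Pi$ be the nearest-point projection onto $\mathcal C$. Since $Z-\Pi Z$ is normal at $\Pi Z$, any solution on a compact interval satisfies, for some $L$,
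$$
\Big|\tfrac{d}{ds}\tfrac12\operatorname{dist}(Z,\mathcal C)^2\Big|
=\big|(Z-\Pi Z)\cdot\big(b(Z,P)-b(\Pi Z,P)\big)\big|\le L\operatorname{dist}(Z,\mathcal C)^2 .
$$
By Gronwall's lemma, $Z$ lies in $\mathcal C$ either always or never.

### Step 2. Characteristics do not meet

Take two characteristics with different terminal points. By (A3), the function

$$
s\longmapsto\big(Z(s)-\bar Z(s)\big)\cdot\big(P(s)-\bar P(s)\big) \tag{5}
$$

is nonincreasing, and it is positive at $T$. So it is positive throughout.

Let $D\subset[0,T]\times\mathcal C$ be the set of all points $(t,Z(t))$ on characteristics. It follows that
$$u(t,Z(t)):=P(t)$$
is well defined on $D$, and that $u$ is strictly monotone in $z$.

### Step 3. $D$ is relatively open and $u$ is $C^1$

Let $Z(t;y)$ be the first component of the solution with terminal value $(y,g(y))$, where $y\in E$. We claim that $D_yZ(t;y):V\to V$ is invertible along every characteristic.

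Varying $y$ gives a solution $(\zeta,\eta)\in V\times\mathbb R^n$ of
$$
\dot\zeta=-b_z\zeta-b_p\eta,\qquad\dot\eta=h_z\zeta+h_p\eta,\qquad\eta(T)=Dg(y)\zeta(T).
$$
We have $\frac d{ds}(\zeta\cdot\eta)=-Q(\zeta,\eta)$, where
$$
Q(\zeta,\eta)=(b_z\zeta+b_p\eta)\cdot\eta-(h_z\zeta+h_p\eta)\cdot\zeta .
$$
By (A3), $Q\ge0$ on $V\times\mathbb R^n$ and $Dg\ge0$ on $V$. These inequalities hold over the relative interior of $\mathcal C$ by differentiation, and over all of $\mathcal C$ by continuity.

Suppose that $\zeta(t)=0$ for some $t<T$. Then $\int_t^TQ\,ds=-\zeta(T)\cdot\eta(T)\le0$. Thus $(\zeta(s),\eta(s))$ minimizes $Q$ at every $s\in[t,T]$, and the gradient of $Q$ in $\eta$ vanishes there. The matrix $b_p=D^2_{pp}(z\cdot h)$ is symmetric, so this says
$$(b_z-h_p^\top)\zeta+2b_p\eta=0.$$
Consequently $\zeta$ solves the linear equation
$$\dot\zeta=-\tfrac12(b_z+h_p^\top)\zeta .$$
Hence $\zeta(T)=0$, which proves the claim.

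By the inverse function theorem, $(t,y)\mapsto(t,Z(t;y))$ is a local $C^1$ diffeomorphism of $\mathbb R\times E$ at each such point. By Step 1, $Z(t;y)\in\mathcal C$ exactly when $y\in\mathcal C$. So $D$ is open in $[0,T]\times\mathcal C$, and $u$ is $C^1$ on $D$.

### Step 4. Under (B), $D$ is closed

Let $(t_k,z_k)\in D$ converge to $(t,z)$, and let $(Z_k,P_k)$ be the corresponding characteristics. By (B), the points $(z_k,P_k(t_k))$ are bounded. Local ODE existence extends these solutions to $|s-t_k|\le\varepsilon$, with a common $\varepsilon>0$ and a common speed bound. After discarding finitely many, we may assume that they are all defined on $[t,T]$, and we have $Z_k(t)\to z$.

Fix one of them, $(\bar Z,\bar P)$, and set
$$e(s,w)=\big(w-\bar Z(s)\big)\cdot\big(u(s,w)-\bar P(s)\big).$$
Since $D$ is relatively open, it contains a tube $\{(s,w)\in[t,T]\times\mathcal C:|w-\bar Z(s)|\le r\}$ with $r>0$. By strict monotonicity and compactness, there is $c>0$ such that $e\ge cr$ on the part of the tube where $|w-\bar Z(s)|=r$.

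Now let $(s,w)\in D$ with $s\ge t$ and $|w-\bar Z(s)|>r$. Let $w'$ be the point of the segment $[\bar Z(s),w]$ at distance $r$ from $\bar Z(s)$. Monotonicity between $w$ and $w'$ gives
$$
e(s,w)\ge\big(w-\bar Z(s)\big)\cdot\big(u(s,w')-\bar P(s)\big)\ge c\,|w-\bar Z(s)|.
$$

On the other hand, (5) is nonincreasing, so $e(s,Z_k(s))\le e(t,Z_k(t))$. The right side is bounded by (B). Hence the $Z_k$ are uniformly bounded on $[t,T]$, and by (B) so are the $P_k$. By (3) and Arzelà–Ascoli, a subsequence converges to a characteristic with $Z(t)=z$. Thus $(t,z)\in D$.

### Step 5. Conclusion

*Uniqueness, and necessity of (B).* Let $\tilde u$ be a classical solution of (2), for any $f$. Along a characteristic, write $\tilde P(s)=\tilde u(s,Z(s))$. Then
$$
\tfrac d{ds}(\tilde P-P)=h(Z,\tilde P)-h(Z,P)+D_z\tilde u\,\big(b(Z,\tilde P)-b(Z,P)\big),\qquad\tilde P(T)=P(T).
$$
Gronwall's lemma gives $\tilde u=u$ on $D$. Since $\tilde u$ is continuous on the closed set $[0,T]\times\mathcal C$, condition (B) follows.

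*Existence.* Assume (B). The set $D$ is open and closed in the connected set $[0,T]\times\mathcal C$, and it contains $\{T\}\times\mathcal C$. So it is the whole set. Differentiating $u(s,Z(s))=P(s)$ gives (2), with $f$ the restriction of $u$ to the boundary. By the previous paragraph, no other pair $(u,f)$ is possible.

*The master equation.* For $U=\phi(x)\cdot u(t,z(m))$, the chain rule gives
$$D_xU=D\phi(x)^\top u,\qquad D_mU(t,x,m,y)=\big(D_zu\,D\phi(y)\big)^\top\phi(x).$$
By (A2) and (4), the left side of (1) equals
$$\phi(x)\cdot\big(-\partial_tu+h(z,u)+D_zu\,b(z,u)\big)=0.$$
Finally, $U(T)=\phi\cdot g=G$. This proves (W). ∎

## 4. Checking (B) on the examples of [LLS]

This section is not needed for Theorem 1. It gives conditions on the data for the two families in [LLS, §3.3], under the same smoothness convention.

The first family has $\mathcal C=[0,\infty)$. In that case (B) reduces to a single scalar ODE.

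**Corollary 2.** *Assume (A2) and (A3), with $n=1$ and $\mathcal C=[0,\infty)$. Then (W) holds if and only if the solution of $\dot f=h(0,f)$, $f(T)=g(0)$, exists on $[0,T]$.*

*Proof.* Necessity follows from (2) at $z=0$. Conversely, suppose that $f$ exists. Then $(0,f)$ is a characteristic, so Step 2 gives $P\ge f$ on every characteristic. It remains to bound $P$ from above.

By (A3), $h_p(z,\cdot)$ is nondecreasing for $z>0$, and by continuity also for $z=0$. Let $\beta(z)$ be its limit at $+\infty$. We claim that $\beta(z)\ge h_p(1,0)$. If $\beta(z)$ is finite, apply (A3) to $(z,p)$ and $(1,0)$, divide by $p$, and let $p\to\infty$. The result is $-\beta(z)(z-1)+z\beta(z)-h_p(1,0)\ge0$, as claimed.

Fix $R>0$, and put $\kappa=1+|h_p(1,0)|$ and $R'=2Re^{\kappa T}$. By compactness, there is $p_0>\max(0,g(R'))$ such that $h_p\ge-\kappa$ on $S=[0,R']\times[p_0,\infty)$. It follows that $h\ge-\lambda p$ on $S$ for some $\lambda>0$. In $S$ we therefore have $\dot Z\le\kappa Z$ and $\dot P\ge-\lambda P$.

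A characteristic with $Z(t)\le R$ and $P(t)>p_0e^{\lambda T}$ would thus stay in $S$ until time $T$. Then $P(T)>g(R')\ge g(Z(T))$, contradicting (3). So (B) holds. ∎

For the second family, it suffices that the costs be convex in $x$.

**Corollary 3.** *Let $d=1$, $\phi=(1,x,x^2/2)$, $H=\xi^2/2-\phi(x)\cdot F(z(m))$ and $G=\phi(x)\cdot g(z(m))$. Suppose that on $\mathcal C$ the map $F=(F_0,F_1,F_2)$ is monotone, $g=(g_0,g_1,g_2)$ is strictly monotone, and $F_2,g_2\ge0$. Then (W) holds for every $T$.*

*Proof.* Here $\mathcal C=\{z_0=1,\ \sigma\ge0\}$, where $\sigma=2z_2-z_1^2$. Also $h=(p_1^2/2,\,p_1p_2,\,p_2^2)-F(z)$ and $b=\nabla_pk$, where
$$k(z,p)=\tfrac12(p_1+z_1p_2)^2+\tfrac12\sigma p_2^2\ge0 .$$
The monotonicity expression in (A3) equals
$$(F(z)-F(z'))\cdot(z-z')+k(z,p-p')+k(z',p-p')\ge0,$$
so (A1)–(A3) hold.

Take a characteristic with $Z(t)=z$ and $|z|\le R$. Since $\dot Z_1=-(P_1+Z_1P_2)$,
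$$
\tfrac d{ds}\big[(Z-z)\cdot P\big]=-k(Z,P)-k(z,P)-(Z-z)\cdot F(Z)\le-\tfrac12\dot Z_1^2-(Z-z)\cdot F(z).
$$
Integrate, and use the monotonicity of $g$ together with $Z_2,F_2,g_2\ge0$:
$$
\tfrac12\int_t^T\dot Z_1^2\,ds\le(z-Z(T))\cdot g(z)+\int_t^T(z-Z)\cdot F(z)\,ds\le C_R\big(1+\max|Z_1|\big).
$$
Since $\max|Z_1|\le R+\big(T\int_t^T\dot Z_1^2\big)^{1/2}$, this bounds $Z_1$.

Next, $\dot P_2=P_2^2-F_2$ and $P_2(T)\ge0$ give $P_2\ge0$. Hence $\dot\sigma=-2P_2\sigma\le0$, which bounds $Z_2$. The inequality $\dot P_2\ge-F_2$ now bounds $P_2$ from above. Finally, $\dot P_1=P_2P_1-F_1$ and $\dot P_0=P_1^2/2-F_0$ bound $P_1$ and $P_0$. So (B) holds. ∎

## References

[BLL] C. Bertucci, J.-M. Lasry, P.-L. Lions, *Some remarks on mean field games*, arXiv:1808.00192.

[CDLL] P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, *The master equation and the convergence problem in mean field games*, arXiv:1509.02505.

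[GM] P. J. Graber, A. R. Mészáros, *On some mean field games and master equations through the lens of conservation laws*, arXiv:2208.10360.

[GMWZ] W. Gangbo, S. Munoz, J. Wu, Z. Zhang, *Master equations with an individual noise on finite state graphs*, arXiv:2605.06589.

[LL] J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007), 229–260.

[LLS] J.-M. Lasry, P.-L. Lions, B. Seeger, *Dimension reduction techniques in deterministic mean field games*, arXiv:2105.02718. All numbering and comments above refer to the arXiv version.

[R] R. T. Rockafellar, *Generalized Hamiltonian equations for convex problems of Lagrange*, Pacific J. Math. 33 (1970), 411–427.
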